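\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\mB}{{m_B}}
\newcommand{\mS}{{m_S}}
\newcommand{\btr}{\mathrm{BTR}}
\newcommand{\opt}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Bulow-Klemperer-Style Theorem\\ for Two-Sided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babaioff, Goldner, and Gonczarowski proved that in a double auction whose agents all have i.i.d.\ values, one extra buyer lets the Buyer Trade Reduction (BTR) mechanism match the optimal expected welfare of the original market. We give a half-page proof of this theorem, for every distribution and every market size. The proof compares the two outcomes one trading pair and one threshold at a time. Only one case of this comparison is not immediate, and it follows from the fact that each of several i.i.d.\ values is equally likely to be the largest.

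We then apply the same argument when the buyers' distribution only stochastically dominates the sellers'. This gives a direct proof of those authors' upper bounds on the number of added buyers, in a stronger form: with $\mB$ original buyers and any number of sellers, adding $\lceil\sqrt{2\mB}\,\rceil+1$ buyers suffices.
\end{abstract}

\section{Introduction}

Competition can substitute for knowledge of a prior. The classic example is due to \citet{BK}: with i.i.d.\ regular bidders, a second-price auction with one extra bidder raises at least the revenue of the optimal auction. \citet*{BGG} (henceforth BGG) found a counterpart for welfare in two-sided markets. The purpose of this paper is to give a simpler proof of their theorem.

\paragraph{Two-sided markets:} In a double auction, $\mS$ sellers each own one unit of a good, and $\mB$ buyers each want one unit. Welfare is maximized by matching the $j$th highest buyer with the $j$th lowest seller for as long as the match is profitable. By \citet{MS83}, this outcome is in general out of reach for truthful, individually rational, budget-balanced mechanisms.

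\paragraph{Buyer Trade Reduction:} The BTR mechanism of BGG, a variant of that of \citet{McAfee92}, has all three properties and uses no prior. It forms the same pairs, but cancels the last profitable one if its seller would refuse the next buyer's value as a price. The question is how many extra buyers make up for this cancellation.

\subsection{Our Results}

Write $\opt(\mS,\mB)$ and $\btr(\mS,\mB)$ for the expected gains from trade of the optimal allocation and of BTR. Table~\ref{table:results} lists the bounds that we prove.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{\textbf{Setting}} & \multicolumn{3}{c|}{\textbf{Number of added buyers that suffices}}\\
(\#S, \#B) & Condition & BGG & This paper & Theorem\\
\hline
$\mS,\mB$ & $F_B=F_S$ & $1$ & $1$ & \ref{thm:iid}\\
\hline
$1,1$ & $F_B$ FSD $F_S$ & $4$ & $2$ & \ref{thm:fsd}\\
\hline
$1,\mB$ & $F_B$ FSD $F_S$ & $4\sqrt{\mB}$ & $\lceil\sqrt{2\mB}\,\rceil+1$ & \ref{thm:fsd}\\
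\hline
$\mS,\mB$ & $F_B$ FSD $F_S$ & $\mS(\mB+4\sqrt{\mB})$ & $\lceil\sqrt{2\mB}\,\rceil+1$ & \ref{thm:fsd}\\
\hline
\end{tabular}
\caption{How many added buyers let BTR match the original optimum. Buyer values are drawn from $F_B$ and seller values from $F_S$; FSD stands for first-order stochastic dominance.}
\label{table:results}
\end{table}

\paragraph{One distribution for all agents:} Our main contribution is a new proof of BGG's main theorem (their Theorems 1.1 and 3.1).

\begin{theorem}[BGG; see Theorem~\ref{thm:iid}]\label{intro:iid}
If the values of all buyers and sellers are i.i.d., then for all $\mS$ and $\mB$,
\[\btr(\mS,\mB+1)\ge\opt(\mS,\mB).\]
\end{theorem}

The only earlier proof that we know of is BGG's. It measures both sides against a third quantity, $\opt(\mS,\mB+1)$. A lemma first determines when BTR falls short of that optimum and by how much, with attention to ties. The two markets are then coupled by sorting all values and assigning roles at random, and each of the two expected shortfalls is estimated. Finally, a random one of the top $\mS$ values is compared with the minimum of a random subset of them.

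Our proof needs no third quantity, no characterization of the loss, and no estimate of the size of any gain or loss. It asks only whether the $j$th pair trades across a threshold $t$, that is, with its seller's value at most $t$ and its buyer's above $t$. The answer is in doubt only when exactly $j$ of the $N=\mB+1$ buyers are above $t$ and at least $j$ sellers are not. The original optimum then makes such a trade with probability $(N-j)/N$, and BTR with at least that probability.

\paragraph{Two distributions:} If the buyers' distribution only dominates the sellers', BTR may fall behind in this one case. A comparison of two binomial probabilities shows that it catches up in the others.

\begin{theorem}[See Theorem~\ref{thm:fsd}]\label{intro:fsd}
If $F_B$ stochastically dominates $F_S$ and $\binom k2\ge\mB$, then for every $\mS$,
\[\btr(\mS,\mB+k)\ge\opt(\mS,\mB).\]
\end{theorem}

This implies BGG's second main result, which concerns one seller, as well as their bound for many sellers. They derive the latter from the former through lemmas on splitting and merging markets, which are not needed here. We also show that for BTR with one seller, the order $\sqrt{\mB}$ is best possible (Proposition~\ref{prop:lb}).

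\subsection{Additional Related Work}

\paragraph{Recruiting in two-sided markets:} The closest work is BGG's. The mechanism and Theorem~\ref{intro:iid} are theirs, as are two ideas that we retain: exploiting the symmetry between buyers and sellers with i.i.d.\ values, and using dominance by comparing a seller to a buyer of the same quantile. Under dominance, they also show that $\lfloor\log_2\mB\rfloor$ added buyers are too few for a broad class of prior-independent mechanisms. \citet*{CLMZ} prove that, under dominance, a constant number of added agents suffices if \emph{both} sides of the market can be enlarged. We add buyers only.

\paragraph{Integrating over thresholds:} Writing gains from trade as an integral over thresholds is a standard device. See, for example, \citet{McAfee08} for bilateral trade, and \citet*{LHB}, who decompose double-auction welfare price by price in order to study deficits. What we add is the pair-by-pair comparison of BTR with the optimum at each threshold.

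\section{Preliminaries}

\subsection{Model}

\paragraph{Setting:} The \emph{original market} has $\mS\ge1$ sellers and $\mB\ge1$ buyers. The \emph{augmented market} consists of the same agents and $k\ge1$ \emph{new} buyers, for a total of $N=\mB+k$ buyers. Values are independent, with distribution $F_S$ for sellers and $F_B$ for buyers. These are arbitrary distributions on the reals; in particular, they may have atoms or infinite means. We sort the values of the sellers, of the original buyers, and of all buyers, respectively, as
\[
s^{(1)}\le\dots\le s^{(\mS)},\qquad a^{(1)}\ge\dots\ge a^{(\mB)},\qquad b^{(1)}\ge\dots\ge b^{(N)},
\]
and set $b^{(N+1)}=-\infty$.

\paragraph{Welfare and gains from trade:} A trade between a buyer of value $b$ and a seller of value $s$ gains $b-s$, and the \emph{gains from trade} of an outcome are the total gains of its trades. Welfare is this total plus the sum of all seller values. The two markets have the same sellers, so each of our theorems also holds for welfare.

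\subsection{Specific Mechanisms}

\paragraph{The optimum in the original market:} The optimal (VCG) allocation has $a^{(j)}$ trade with $s^{(j)}$ exactly when $s^{(j)}\le a^{(j)}$.

\paragraph{BTR in the augmented market:} For $j\le\min\{\mS,N\}$, \emph{pair $j$} consists of $b^{(j)}$ and $s^{(j)}$. Let $1,\dots,q$ be the pairs with $s^{(j)}\le b^{(j)}$. Under BTR these pairs trade, except that pair $q$ is cancelled if $s^{(q)}>b^{(q+1)}$. Payments will play no role. We use only two immediate features of this rule: no trade has negative gains, and
\begin{equation}\label{eq:rule}
\text{pair $j$ trades whenever } s^{(j)}\le b^{(j+1)}.
\end{equation}

\section{Identically Distributed Buyers and Sellers}\label{sec:iid}

\begin{theorem}\label{thm:iid}
If $F_B=F_S=F$, then for all $\mS$ and $\mB$,
\[\btr(\mS,\mB+1)\ge\opt(\mS,\mB).\]
\end{theorem}

\begin{proof}
For $1\le j\le\min\{\mS,\mB\}$ and $t\in\mathbb R$, define the events
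\[
A_{j,t}=\bigl\{s^{(j)}\le t<a^{(j)}\bigr\},\qquad
B_{j,t}=\bigl\{s^{(j)}\le t<b^{(j)}\ \text{ and }\ s^{(j)}\le b^{(j+1)}\bigr\}.
\]
A trade between values $s\le b$ gains the length of the interval $[s,b)$. So by \eqref{eq:rule} and Tonelli's theorem,
\begin{equation}\label{eq:integral}
\opt(\mS,\mB)=\sum_j\int_{\mathbb R}\Pr[A_{j,t}]\,dt,\qquad
\btr(\mS,N)\ge\sum_j\int_{\mathbb R}\Pr[B_{j,t}]\,dt.
\end{equation}
It therefore suffices to fix $j$ and $t$, which we drop from the notation, and show that $\Pr[B]\ge\Pr[A]$.

Call a value, or its owner, \emph{low} if it is at most $t$, and \emph{high} otherwise. Condition on the set of low sellers and on the number $h$ of high buyers among all $N$. We may assume that at least $j$ sellers are low and that $h\ge j$, since otherwise $A$ fails. If $h>j$, then $s^{(j)}\le t<b^{(j+1)}$, so $B$ holds. This leaves the case $h=j$, in which $N-j$ buyers are low.

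\begin{itemize}
\item The event $A$ holds exactly when the new buyer is low. By symmetry among the buyers, this has probability $(N-j)/N$.
\item For $B$, condition also on which buyers are low. Take these $N-j$ buyers together with the $j$ low sellers of smallest ID. Their $N$ values are i.i.d., each drawn from $F$ conditioned on being low. Hence the largest of them, with ties broken uniformly at random, belongs to a buyer with probability $(N-j)/N$. When it does, it equals $b^{(j+1)}$, and $j$ sellers have values no greater. Thus $s^{(j)}\le b^{(j+1)}$, and $B$ holds.
\end{itemize}
In every case $B$ is at least as likely as $A$.
\end{proof}

\section{Buyers Who Stochastically Dominate Sellers}\label{sec:fsd}

We now allow two distributions. Identify each distribution $F$ with its distribution function, and for $x\in(0,1)$ let $v_F(x)=\inf\{v: F(v)\ge x\}$. If $x$ is uniform, then $v_F(x)$ has distribution $F$. We say that $F_B$ \emph{stochastically dominates} $F_S$ if $v_{F_B}\ge v_{F_S}$.

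\subsection{A Positive Result}

\begin{theorem}\label{thm:fsd}
If $F_B$ stochastically dominates $F_S$ and $\binom k2\ge\mB$, then for every $\mS$,
\[\btr(\mS,\mB+k)\ge\opt(\mS,\mB).\]
\end{theorem}

The condition holds for $k=\lceil\sqrt{2\mB}\,\rceil+1$. It also holds for every $k\ge\lfloor4\sqrt{\mB}\rfloor$, because then $k-1\ge2\sqrt{\mB}$, so the theorem contains Proposition~5.2 and Theorem~6.1 of BGG. For one buyer and one seller it gives $k=2$. BGG show that $k=1$ fails there (their Proposition~4.1) and ask whether the right number is $2$, $3$, or $4$; it is therefore $2$.

\begin{proof}
The formulas \eqref{eq:integral} hold for any $k$, $F_B$, and $F_S$, so we again fix $j$ and $t$ and show that $\Pr[B]\ge\Pr[A]$. Condition throughout on the set of low sellers, which we may assume has at least $j$ members. Let $u=F_B(t)$ and $p=1-u$. The numbers $X$ and $Y$ of high original buyers and high new buyers are independent, with $X\sim\mathrm{Bin}(\mB,p)$ and $Y\sim\mathrm{Bin}(k,p)$. In this notation, $h=X+Y$ and $A=\{X\ge j\}$. Both $A$ and $B$ fail if $h<j$.

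Consider $h=j$. Generate each seller's value as $v_{F_S}(x)$ from an independent uniform $x$, and call $v_{F_B}(x)$ her \emph{proxy}. The proxy is at least her value, so a low seller has a low proxy with probability $F_B(t)/F_S(t)\ge u$. Thus, with probability at least $u^j$, the $j$ low sellers of smallest ID all have low proxies. Given this and the set of low buyers, these $j$ proxies and the $N-j$ low buyer values are i.i.d. As before, the largest belongs to a buyer with probability $(N-j)/N$, and then $B$ holds. Therefore,
\[
\Pr[B,\ h=j]\ \ge\ u^j\cdot\frac{N-j}{N}\Pr[h=j]\ \ge\ (1-jp)\Pr[X=j,\ Y=0].
\]
The last step uses $u^j\ge1-jp$ and the fact that $\frac{N-j}{N}\Pr[h=j]$ is the probability that $h=j$ and one specified new buyer is low. On the other hand, $\Pr[A,\ h=j]=\Pr[X=j,\ Y=0]$.

When $h>j$, the event $B$ always holds, whereas $A$ fails if $X=j-1$ and $Y=2$. Adding up the cases, and using $j\binom{\mB}{j}=(\mB-j+1)\binom{\mB}{j-1}$, we obtain
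\begin{align*}
\Pr[B]-\Pr[A]&\ge\Pr[X=j-1,\ Y=2]-jp\Pr[X=j,\ Y=0]\\
&=\binom{\mB}{j-1}p^{j+1}u^{N-j-1}\left(\binom k2-(\mB-j+1)u\right)\ \ge\ 0.\qedhere
\end{align*}
\end{proof}

\subsection{A Negative Result}

For BTR, the square root in Theorem~\ref{thm:fsd} is needed already with one seller. The proof, a calculation with two-point distributions, is in Appendix~\ref{app:lb}.

\begin{proposition}\label{prop:lb}
If $k\ge1$ and $\mB\ge6(k+1)^2$, then there are distributions, with $F_B$ stochastically dominating $F_S$, for which
\[\btr(1,\mB+k)<\opt(1,\mB).\]
\end{proposition}

Unlike the logarithmic lower bound of BGG, this statement concerns BTR only.

\section{Concluding Remarks}

The theorem of BGG holds separately for each trading pair and each threshold, and in that form it follows from symmetry among $\mB+1$ values. Under stochastic dominance, the same comparison shows that $O(\sqrt{\mB})$ added buyers suffice for any number of sellers, which is the right order for one seller. BGG's main open problem asks for the number of added buyers that BTR needs as a function of both $\mS$ and $\mB$. Our results do not determine how much smaller this number can be when sellers are plentiful.

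\appendix
\section{Missing proof from Section~\ref{sec:fsd}}\label{app:lb}

\begin{proof}[Proof of Proposition~\ref{prop:lb}]
We use the supports from the proof of Theorem~5.1 of BGG, with different probabilities. Let $p=1/(k+1)$ and $u=1-p$. Each buyer has value $2$ with probability $p$, the seller has value $1$ with probability $p$, and otherwise values are $0$. Then $F_B$ dominates $F_S$, and $\opt(1,r)=(2-p)(1-u^r)$ for every $r$.

With $N=\mB+k$ buyers, BTR attains the optimal gains unless the seller has value $1$ and exactly one buyer has value $2$. That event has probability $Np^2u^{N-1}$, and in it BTR loses $1$. Hence
\[
\btr(1,N)-\opt(1,\mB)=(2-p)(u^{\mB}-u^N)-Np^2u^{N-1}\le u^{\mB}\bigl(2-Np^2u^{k-1}\bigr).
\]
This is negative, since $Np^2\ge6$ and $u^{k-1}\ge(1+1/k)^{-k}>1/3$.
\end{proof}

\begin{thebibliography}{7}

\bibitem[Babaioff et~al.(2020)Babaioff, Goldner, and Gonczarowski]{BGG}
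M.~Babaioff, K.~Goldner, and Y.~A. Gonczarowski.
\newblock Bulow-Klemperer-style results for welfare maximization in two-sided markets.
\newblock In \emph{Proceedings of SODA}, 2020. arXiv:1903.06696; numbering follows the version dated December 23, 2019.

\bibitem[Bulow and Klemperer(1996)]{BK}
J.~Bulow and P.~Klemperer.
\newblock Auctions versus negotiations.
\newblock \emph{American Economic Review}, 86(1):180--194, 1996.

\bibitem[Cai et~al.(2024)Cai, Liaw, Mehta, and Zhao]{CLMZ}
Y.~Cai, C.~Liaw, A.~Mehta, and M.~Zhao.
\newblock The power of two-sided recruitment in two-sided markets.
\newblock In \emph{Proceedings of STOC}, 2024. arXiv:2307.03844.

\bibitem[Le et~al.(2026)Le, H{\"a}m{\"a}l{\"a}inen, and Barilla]{LHB}
T.~Le, S.~H{\"a}m{\"a}l{\"a}inen, and C.~Barilla.
\newblock The fiscal limits of efficient trade.
\newblock arXiv:2610.34460, 2026.

\bibitem[McAfee(1992)]{McAfee92}
R.~P. McAfee.
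\newblock A dominant strategy double auction.
\newblock \emph{Journal of Economic Theory}, 56(2):434--450, 1992.

\bibitem[McAfee(2008)]{McAfee08}
R.~P. McAfee.
\newblock The gains from trade under fixed price mechanisms.
\newblock \emph{Applied Economics Research Bulletin}, 1:1--10, 2008.

\bibitem[Myerson and Satterthwaite(1983)]{MS83}
R.~B. Myerson and M.~A. Satterthwaite.
\newblock Efficient mechanisms for bilateral trading.
\newblock \emph{Journal of Economic Theory}, 29(2):265--281, 1983.

\end{thebibliography}

\end{document}
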